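\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cone}{C(\mathbb{S}^1_\rho)}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Polygonal spectral clusters via the circle]{Spectral clusters on
polygonal domains via the restriction theorem for the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blair, Ford, and Marzuola that Sogge's
$L^q$ bounds for spectral clusters hold on polygonal domains and on compact
Euclidean surfaces with conic singularities. Translating the contour in
Schl\"afli's integral shows that, on a fixed sector of a flat cone, a Bessel
series with nonnegative angular momenta is a superposition of ordinary plane
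waves, up to an error of size $(1+r)^{-1/2}$. The theorem then follows, at all
exponents, from the Stein--Tomas inequality for the circle. The proof uses no
wave kernel, stationary phase, or dyadic decomposition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a compact, connected region $\Omega\subset\RR^2$ bounded by finitely
many line segments, with arbitrary angles. Write $\Delta$ for the nonnegative
Laplacian on $\Omega$ with the Dirichlet or the Neumann condition, and fix an
orthonormal basis $\{\phi_j\}$ of $L^2(\Omega)$ with
\[
  \Delta\phi_j=\lambda_j^2\phi_j,\qquad 0\le\lambda_0\le\lambda_1\le\cdots .
\]

The question addressed here is how large the $L^q$ norm of a combination of the
$\phi_j$ can be when its frequencies lie in an interval of length one. On smooth
closed manifolds the sharp answer is due to Sogge \cite{Sog}. A curved boundary
changes the answer: for smooth planar domains, the sharp exponents obtained by
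Smith and Sogge \cite{SS} are larger when $2<q<8$. Blair, Ford, and Marzuola
\cite{BFM} proved that corners cause no such loss. The purpose of this note is
to give a much simpler proof of their result.

\begin{remark}\label{rem:cores}
As in \cite{BFM}, both operators are Friedrichs extensions. The initial domain
is $C_c^\infty$ of the interior of $\Omega$ in the Dirichlet case. In the
Neumann case it consists of the smooth functions that are zero near the vertices
and have vanishing normal derivative along the sides. If $\partial\Omega$
touches itself, each sector at the point of contact counts as a separate vertex.
\end{remark}

Denote by $\Pi_\lambda=\mathbf 1_{[\lambda,\lambda+1]}(\sqrt\Delta)$ the
orthogonal projection onto frequencies in $[\lambda,\lambda+1]$, and set
\[
  \delta(q)=
  \begin{cases}
    \frac14-\frac1{2q}, & 2\le q\le 6,\\[2pt]
    \frac12-\frac2q, & 6\le q\le\infty .
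  \end{cases}
\]

\begin{theorem}[\cite{BFM}]\label{thm:polygon}
Let $2\le q\le\infty$. There is a constant $C$ such that, for all $\lambda\ge1$
and $f\in L^2(\Omega)$,
\[
  \|\Pi_\lambda f\|_{L^q(\Omega)}\le C\lambda^{\delta(q)}\|f\|_{L^2(\Omega)} .
\]
In particular $\|\phi_j\|_{L^q(\Omega)}\le C\lambda_j^{\delta(q)}$ whenever
$\lambda_j\ge1$.
\end{theorem}

The natural setting for the proof is a surface without boundary. For $\rho>0$,
the flat cone $\cone$ is $(0,\infty)\times(\RR/2\pi\rho\ZZ)$ with the metric
$dr^2+r^2d\theta^2$. A compact \emph{Euclidean surface with conic singularities}
(ESCS) is a compact surface $X$ with a flat metric on the complement $X_0$ of
finitely many cone points, each of which has a punctured neighborhood isometric
to $\{r<\varepsilon\}\subset\cone$ for some $\varepsilon,\rho>0$. Let $H^1(X)$ be
the closure of $C_c^\infty(X_0)$ in the norm $\|u\|_{L^2}+\|\nabla u\|_{L^2}$.
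The Laplacian on $X$ is the Friedrichs extension from $C_c^\infty(X_0)$, so that
\begin{equation}\label{domain}
  \Dom(\Delta)=\{u\in H^1(X):\ \Delta u\in L^2(X)
  \text{ in the sense of distributions on }X_0\}.
\end{equation}
We use the same definitions on $\cone$.

\begin{theorem}[\cite{BFM}]\label{thm:escs}
Let $X$ be a compact ESCS and $2\le q\le\infty$. There is a constant $C$ such
that, for all $\lambda\ge1$ and $f\in L^2(X)$,
\[
  \|\Pi_\lambda f\|_{L^q(X)}\le C\lambda^{\delta(q)}\|f\|_{L^2(X)} .
\]
\end{theorem}

Theorem \ref{thm:polygon} follows from Theorem \ref{thm:escs} by the usual
doubling argument \cite{BFHM,BFM}, which runs as follows. Gluing two copies of
$\Omega$ along corresponding sides gives an ESCS $X$, in which a vertex of angle
$\alpha$ becomes a cone point with $\rho=\alpha/\pi$. Let $\sigma$ be the
isometry exchanging the copies. For a function $u$ on $\Omega$, let $\tilde u$ be
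its $\sigma$-odd extension in the Dirichlet case and its $\sigma$-even extension
in the Neumann case. The functions of Remark \ref{rem:cores} extend to Lipschitz
functions with compact support in $X_0$, so taking limits gives
$\tilde\phi_j\in H^1(X)$. If $w\in C_c^\infty(X_0)$, then
$w_-=(w-w\circ\sigma)|_\Omega$ lies in the Dirichlet form domain
$H^1_0(\Omega)$, and $w_+=(w+w\circ\sigma)|_\Omega$ lies in the initial Neumann
domain. With the appropriate sign,
\[
  \int_X\nabla\tilde\phi_j\cdot\nabla w=\int_\Omega\nabla\phi_j\cdot\nabla w_\pm
  =\lambda_j^2\int_\Omega\phi_jw_\pm=\lambda_j^2\int_X\tilde\phi_jw .
\]
By \eqref{domain}, $\tilde\phi_j$ is an eigenfunction on $X$ with frequency
$\lambda_j$. Thus $u\mapsto\tilde u$ sends the range of $\Pi_\lambda$ on $\Omega$
into the range of $\Pi_\lambda$ on $X$. Since it multiplies $L^q$ norms by
$2^{1/q}$, Theorem \ref{thm:polygon} follows.

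\subsection{From plane waves to cluster estimates}\label{sec:approach}

The proof of Theorem \ref{thm:escs} in \cite{BFM} starts from the
Cheeger--Taylor formula \cite{CT} for the wave kernel on $\cone$. Its geometric
part is cut off sharply at angular separation $\pi$, and its diffracted part is
singular there. Each part requires its own oscillatory integral analysis. We work
instead with solutions of $\Delta u=u$ on the cone, and use three classical
facts.

\smallskip
\noindent\textbf{(A) Restriction to the circle} \cite{Fef,Zyg,Tom}. In polar
coordinates on $\RR^2$, let
\[
  Tg(r,\theta)=\frac1{2\pi}\int_{-\pi}^{\pi}
  e^{ir\sin(\theta-\varphi)}g(\varphi)\,d\varphi .
\]
This is the Fourier extension operator of the unit circle, since the phase is
$x\cdot\omega(\varphi)$ with $\omega(\varphi)=(-\sin\varphi,\cos\varphi)$. For
$6\le q\le\infty$,
\begin{equation}\label{ST}
  \|Tg\|_{L^q(\RR^2)}\le C\|g\|_{L^2(-\pi,\pi)} .
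\end{equation}
The few lines needed to prove this are recalled in Remark \ref{rem:ST}.

\smallskip
\noindent\textbf{(B) Separation of variables} \cite{CT},
\cite[Chapter 8, \S8]{Tay}. Put $\nu_k=|k|/\rho$ for $k\in\ZZ$. For
$v=\sum_kv_k(r)e^{ik\theta/\rho}\in L^2(\cone)$, define
$\hat v(\mu)=(\hat v_k(\mu))_{k\in\ZZ}$ by the Hankel transforms
\[
  \hat v_k(\mu)=\int_0^\infty J_{\nu_k}(\mu r)v_k(r)\,r\,dr .
\]
Each of these transforms is unitary on $L^2(r\,dr)$ and is its own inverse. Thus
$\|v\|_{L^2}^2=2\pi\rho\int_0^\infty\|\hat v(\mu)\|_{\ell^2}^2\,\mu\,d\mu$.
Moreover $\widehat{\Delta v}(\mu)=\mu^2\hat v(\mu)$ for $v\in\Dom(\Delta)$.

\smallskip
\noindent\textbf{(C) Schl\"afli's integral} \cite[\S6.2]{Wat},
\cite[10.9.17, 10.14.1]{DLMF}. For $\nu\ge0$ and $r>0$ we have $|J_\nu(r)|\le1$
and
\begin{equation}\label{schlafli}
  J_\nu(r)=\frac1{2\pi i}\int_\Gamma e^{r\sinh w-\nu w}\,dw ,
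\end{equation}
where $\Gamma$ runs along straight lines from $+\infty-i\pi$ to $-i\pi$, then to
$i\pi$, and then to $+\infty+i\pi$.

\smallskip
In view of (B), the counterpart of $T$ on the cone is
\[
  Ec(r,\theta)=\sum_{k\in\ZZ}c_kJ_{\nu_k}(r)e^{ik\theta/\rho},
\]
and Theorem \ref{thm:escs} will be deduced from the counterpart of \eqref{ST}.

\begin{theorem}\label{thm:ext}
For $\rho>0$, $6\le q\le\infty$, and every finitely supported sequence $c$,
\[
  \|Ec\|_{L^q(\cone)}\le C_\rho\|c\|_{\ell^2}.
\]
\end{theorem}

The idea is the following. When $k\ge0$, formula \eqref{schlafli} represents the
$k$th term of $Ec$, up to a small error, by plane waves with
$\varphi\in[\theta-\pi,\theta+\pi]$. This window depends on the point of
evaluation, so \eqref{ST} does not apply. However, the ends of $\Gamma$ can be
moved by any amount less than $\pi/2$. For all $\theta$ in a fixed sector we may
therefore use the \emph{same} window $[-\pi,\pi]$, and then \eqref{ST} applies as
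it stands.

\begin{remark}
Contour integrals of plane waves have been used in diffraction theory since
Sommerfeld \cite{Som}. The closest precedent for our argument that we know is the
use of Schl\"afli's formula, with its $O((r+\nu)^{-1})$ remainder, in restriction
estimates on metric cones by Zhang \cite{Zha1} and by Gao, Zhang, and Zheng
\cite{GZZ}. The estimates there involve an $L^2$ norm in the angle or a loss of
angular regularity. On the flat cone, Zhang \cite{Zha2} computed the kernels of
the resolvent and the spectral measure. These again have a geometric and a
diffracted part, and they are the basis of the Bochner--Riesz theorem in
\cite{JZZ}. Bounds like Theorem \ref{thm:ext} also follow by Stone's formula from
uniform resolvent estimates, for which see \cite{WX} in the case of flat cones.
For Aharonov--Bohm type operators, Euclidean estimates have been transferred by
proving that intertwining operators are bounded on $L^p$ \cite{FSWZZ,DGZ}.
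Finally, localizing clusters as quasimodes, as we do in Section
\ref{sec:reduction}, is a standard device; see for instance \cite{KTZ}. What we
believe to be new is the direct deduction of Theorem \ref{thm:ext} from
\eqref{ST} by fixing the window.
\end{remark}

\section{Cluster estimates on surfaces with conic singularities}
\label{sec:proof}

Implicit constants may depend on $q$, $\rho$, and $X$, but on nothing else.

\subsection{Reduction to unit frequency on the cone}\label{sec:reduction}

In this subsection we assume Theorem \ref{thm:ext} and prove Theorem
\ref{thm:escs}.

\begin{lemma}\label{lem:quasi}
Let $6\le q\le\infty$ and $\lambda\ge1$. For $v\in\Dom(\Delta)$ on $\cone$,
\[
  \|v\|_{L^q}\lesssim\lambda^{\frac12-\frac2q}
  \left(\|v\|_{L^2}+\lambda^{-1}\|(\Delta-\lambda^2)v\|_{L^2}\right).
\]
\end{lemma}

\begin{proof}
Define $v^N$ by truncating $\hat v_k(\mu)$ to $|k|\le N$ and $\mu\le N$. By (B),
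$v^N\to v$ in $L^2$ and
\[
  v^N(r,\theta)=\int_0^N\big(E\,\widehat{v^N}(\mu)\big)(\mu r,\theta)\,\mu\,d\mu .
\]
The dilation $r\mapsto\mu r$ multiplies $L^q$ norms by $\mu^{-2/q}$. Put
$m(\mu)=1+\lambda^{-2}(\mu^2-\lambda^2)^2$. Minkowski's inequality, Theorem
\ref{thm:ext}, and Cauchy--Schwarz give
\begin{align*}
  \|v^N\|_{L^q}
  &\lesssim\int_0^\infty\mu^{-\frac2q}\|\hat v(\mu)\|_{\ell^2}\,\mu\,d\mu\\
  &\le\left(\int_0^\infty\frac{\mu^{1-\frac4q}}{m(\mu)}\,d\mu\right)^{\frac12}
  \left(\int_0^\infty m(\mu)\|\hat v(\mu)\|_{\ell^2}^2\,\mu\,d\mu\right)^{\frac12}.
\end{align*}
By (B), the last integral is a constant multiple of
$\|v\|_{L^2}^2+\lambda^{-2}\|(\Delta-\lambda^2)v\|_{L^2}^2$. In the other one,
use $m\gtrsim\lambda^2$ for $\mu\le\lambda/2$ and substitute
$s=(\mu^2-\lambda^2)/\lambda$ for $\mu\ge\lambda/2$:
\[
  \int_0^\infty\frac{\mu^{1-\frac4q}}{m(\mu)}\,d\mu
  \lesssim\lambda^{-2}\int_0^{\lambda/2}\mu^{1-\frac4q}\,d\mu
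  +\lambda^{-\frac4q}\int_{\RR}\frac{\lambda\,ds}{1+s^2}
  \lesssim\lambda^{1-\frac4q}.
\]
Now let $N\to\infty$ along a subsequence for which $v^N\to v$ almost everywhere,
and use Fatou's lemma if $q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escs}]
Let $\|f\|_{L^2}=1$ and $u=\Pi_\lambda f$. By the spectral theorem,
\begin{equation}\label{cluster}
  \|u\|_{L^2}\le1,\qquad \|\nabla u\|_{L^2}\le2\lambda,\qquad
  \|(\Delta-\lambda^2)u\|_{L^2}\le3\lambda .
\end{equation}
Cover $X$ by finitely many charts, using one neighborhood $\{r<\varepsilon\}$ for
each cone point and otherwise Euclidean discs in $X_0$. We place the discs in
$C(\mathbb S^1_1)=\RR^2\setminus\{0\}$, so that every chart lies in a flat cone.
Take a subordinate partition of unity, smooth on $X_0$, and let $\chi$ be one of
its members. Each cone point belongs to only one chart, so $\chi$ is constant
near each cone point. Hence $\nabla\chi$ and $\Delta\chi$ are bounded.

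Extend $v=\chi u$ by zero to the cone $\cone$ containing its chart. If
$u_n\in C_c^\infty(X_0)$ converge to $u$ in $H^1(X)$, then
$\chi u_n\in C_c^\infty(\cone)$ converge to $v$ in $H^1(\cone)$. Also, as
distributions on $\cone$,
\[
  (\Delta-\lambda^2)v
  =\chi(\Delta-\lambda^2)u-2\nabla\chi\cdot\nabla u+(\Delta\chi)u .
\]
By \eqref{domain} and \eqref{cluster}, $v\in\Dom(\Delta)$, $\|v\|_{L^2}\le1$, and
$\|(\Delta-\lambda^2)v\|_{L^2}\lesssim\lambda$. Applying Lemma \ref{lem:quasi}
and summing over the partition proves the theorem for $6\le q\le\infty$. For
$2\le q\le6$, H\"older's inequality with $t=\frac32-\frac3q$ gives
\[
  \|u\|_{L^q}\le\|u\|_{L^2}^{1-t}\|u\|_{L^6}^{t}
  \lesssim\lambda^{t/6}=\lambda^{\delta(q)}. \qedhere
\]
\end{proof}

\subsection{The estimate on the flat cone}\label{sec:cone}

It remains to prove Theorem \ref{thm:ext}. Let $S\subset\RR^2$ be the sector
$\{r>0,\ |\theta|\le\pi/3\}$.

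\begin{lemma}\label{lem:bessel}
For every real $\nu\ge0$ and $(r,\theta)\in S$,
\begin{equation}\label{split}
  J_\nu(r)e^{i\nu\theta}
  =\frac1{2\pi}\int_{-\pi}^{\pi}e^{ir\sin(\theta-\varphi)}e^{i\nu\varphi}\,d\varphi
  +R_\nu(r,\theta),
  \qquad |R_\nu(r,\theta)|\le\frac{3}{1+r+\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Write $w=s+it$. On the two half-strips $s\ge0$, $|t\mp\pi|\le\pi/3$, we have
$\cos t\le-\frac12$, and so
\begin{equation}\label{decay}
  \big|e^{r\sinh w-\nu w}\big|=e^{r\sinh s\cos t-\nu s}\le e^{-(\frac r2+\nu)s}.
\end{equation}
By Cauchy's theorem we may therefore replace $\Gamma$ in \eqref{schlafli} by
$\Gamma+i\theta$. Multiply the resulting identity by $e^{i\nu\theta}$. The
vertical segment, parametrized by $w=i(\theta-\varphi)$, contributes exactly the
integral in \eqref{split}. The two horizontal rays contribute $R_\nu$, so
\eqref{decay} yields
\[
  |R_\nu|\le\frac1\pi\int_0^\infty e^{-(\frac r2+\nu)s}\,ds\le\frac1{r+\nu}.
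\]
This suffices when $r+\nu\ge\frac12$. Otherwise we use $|R_\nu|\le2$, which holds
because the other two terms in \eqref{split} have modulus at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Split the sum defining $Ec$ into the terms with $k\ge0$ and those with $k<0$. The
reflection $\theta\mapsto-\theta$ turns a sum of the second kind into one of the
first, so we may assume that
\[
  Ec(r,\theta)=\sum_{k\ge0}c_kJ_{\nu_k}(r)e^{i\nu_k\theta}.
\]
Regard this as a $2\pi\rho$-periodic function of $\theta\in\RR$. One period is
covered by $\lceil3\rho\rceil$ translates of $[-\pi/3,\pi/3]$, and a translation
in $\theta$ changes only the arguments of the $c_k$. It is thus enough to
estimate $Ec$ in $L^q(S)$. On $S$, Lemma \ref{lem:bessel} gives
\[
  Ec=Tg+\sum_{k\ge0}c_kR_{\nu_k},\qquad
  g(\varphi)=\sum_{k\ge0}c_ke^{ik\varphi/\rho}.
\]

\emph{The plane wave term.} The interval $(-\pi,\pi)$ is covered by
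$\lceil1/\rho\rceil$ periods of $g$. By \eqref{ST} and Parseval's identity,
\[
  \|Tg\|_{L^q(S)}\lesssim\|g\|_{L^2(-\pi,\pi)}\lesssim\|c\|_{\ell^2}.
\]

\emph{The remainder.} By Cauchy--Schwarz,
\[
  \Big|\sum_{k\ge0}c_kR_{\nu_k}(r,\theta)\Big|
  \le3\|c\|_{\ell^2}\Big(\sum_{k\ge0}\frac1{(1+r+k/\rho)^2}\Big)^{\frac12}
  \le3\|c\|_{\ell^2}\Big(\frac{1+\rho}{1+r}\Big)^{\frac12}.
\]
The function $(1+r)^{-1/2}$ belongs to $L^q(S,r\,dr\,d\theta)$ for every
$4<q\le\infty$, and this completes the proof.
\end{proof}

\begin{remark}\label{rem:ST}
For completeness, here is the classical proof of \eqref{ST}, following
\cite{Fef,Zyg}. The case $q=\infty$ is Cauchy--Schwarz, so by H\"older's
inequality only $q=6$ is needed. We may assume that $g$ is supported in an
interval of length $\pi/2$. For $\varphi<\psi$ in that interval, the map
$(\varphi,\psi)\mapsto\omega(\varphi)+\omega(\psi)$ is injective, with Jacobian
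$|\sin(\varphi-\psi)|\gtrsim|\varphi-\psi|$. This change of variables exhibits
$(Tg)^2$ as a Fourier transform on $\RR^2$. The Hausdorff--Young and
Hardy--Littlewood--Sobolev inequalities then give
\[
  \|Tg\|_{L^6}^3=\|(Tg)^2\|_{L^3}^{3/2}
  \lesssim\iint\frac{|g(\varphi)g(\psi)|^{3/2}}{|\varphi-\psi|^{1/2}}
  \,d\varphi\,d\psi
  \lesssim\big\||g|^{3/2}\big\|_{L^{4/3}}^2=\|g\|_{L^2}^3 .
\]
\end{remark}

\end{document}
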